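\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}

\title[A short proof of stabilisation by boundary noise]{A short proof of stabilisation by boundary noise for the Chafee-Infante equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fellner, Sonner, Tang and Thuan found a range of intensities for which an It\^o noise in a dynamical boundary condition makes the zero solution of the Chafee-Infante equation almost surely exponentially stable. We give a short proof of their theorem, for the whole range and with an explicit decay rate. The energy is multiplied by a geometric Brownian motion, chosen so that the product has non-positive drift. Checking this amounts to comparing two coefficients.
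\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a smooth bounded domain $D\subset\R^d$, $d\ge1$, with outer normal $\nu$, and constants $\beta,\lambda>0$ and $\alpha\in\R$. This paper concerns the long time behaviour of the It\^o problem
\begin{equation}\label{eq}
\begin{cases}
du+(-\Delta u+u^3-\beta u)\,dt=0 &\text{in } D\times(0,\infty),\\
du+(\pa_\nu u+\lambda u)\,dt=\alpha u\,dW_t &\text{on } \pa D\times(0,\infty),\\
u(\cdot,0)=u_0 &\text{in } D,\\
u(\cdot,0)=\phi &\text{on } \pa D.
\end{cases}
\end{equation}
Here $W$ is a real Brownian motion on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},P)$ satisfying the usual conditions. The state $U$ of the system consists of $u$ and its boundary values, and it evolves in $H=L^2(D)\times L^2(\pa D)$.

A sufficiently strong multiplicative It\^o noise acting on the whole state is known to stabilise parabolic equations, see \cite{Kwi99,CLM01,CCLR07}. In \eqref{eq}, however, the source of instability lies in $D$, while the noise is confined to $\pa D$. Fellner, Sonner, Tang and Thuan \cite[Theorem 3.2]{FSTT} showed that stabilisation nevertheless takes place for an interval of intensities. The interval is expressed through the best constant $K$ in the Poincar\'e-Trace inequality
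\begin{equation}\label{PT}
K\|v\|_{L^2(D)}^2\le\|\nabla v\|_{L^2(D)}^2+\theta\|v\|_{L^2(\pa D)}^2\qquad\forall v\in H^1(D),
\end{equation}
where $\theta>0$ is a parameter. Our goal is a simpler proof of this theorem.

\medskip
The proof in \cite{FSTT} develops the method of Caraballo, Liu and Mao \cite{CLM01}, which was later also used for perforated domains in \cite{LT23}. It applies It\^o's formula to $\log\|U\|_H^2$ and controls the stochastic integral by the exponential martingale inequality and the Borel-Cantelli lemma. It then determines when an expression of degree four in the interior and boundary norms of $u$ is positive.

We work instead with the weighted energy
\[
e^{2\gamma t-2cW_t}\|U(t)\|_H^2,\qquad \gamma>0,\quad c\in\R.
\]
Apart from the term containing $\gamma$, its drift is that of the \emph{deterministic} problem with shifted parameters,
\begin{equation}\label{shift}
\beta\ \longmapsto\ \beta+c^2,\qquad\qquad
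\lambda\ \longmapsto\ \lambda+\frac{\alpha^2}{2}-(\alpha-c)^2 .
\end{equation}
If the new $\beta$ is less than $K$ and the new $\lambda$ is at least $\theta$, then \eqref{PT} makes the drift non-positive for small $\gamma$. The weighted energy then stays bounded, and $W_t/t\to0$ gives exponential decay. Such a $c$ exists throughout the range found in \cite{FSTT}. We never divide by $\|U\|_H$, so possible zeros of the solution need no attention, and we do not estimate the stochastic integral or its quadratic variation.

\medskip
The ingredients have predecessors. The factor $e^{-\alpha W_t}$ is the classical means of removing a noise $\alpha U\,dW_t$ from an equation, see e.g.\ \cite{CCLR07}. As noted in \cite{FSTT}, that reduction is not available for \eqref{eq}; our point is that the factor remains useful, with a free constant $c$ in place of $\alpha$, although it does not remove the noise. Deducing stability from a non-negative supermartingale is also classical \cite{Kha12}. For linear equations with degenerate noise, Bierkens, van Gaans and Verduyn Lunel \cite{BGV10} and Bierkens \cite{Bie11} bound the pathwise Lyapunov exponent by means of an operator inequality with free scalar parameters, and our $c$ plays the role of such a parameter. (These two papers are described from memory, and no result from them is used.)

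\medskip
{\bf Organisation of the paper:} Section \ref{sec:pre} fixes the setting. The main theorem is stated and proved in Section \ref{sec:boundary}, and its explicit version is deduced there. Section \ref{sec:inside} applies the same argument to noise in the interior, and Section \ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:pre}

{\bf Notations:} We write $\|\cdot\|_D$, $\|\cdot\|_{\pa D}$ and $\|\cdot\|_{4,D}$ for the norms of $L^2(D)$, $L^2(\pa D)$ and $L^4(D)$, and set $V=\{(v,v|_{\pa D}):v\in H^1(D)\}$. Both components of a solution $U$ are called $u$, so that $\|U\|_H^2=\|u\|_D^2+\|u\|_{\pa D}^2$. We put $\log0=-\infty$.

\subsection{Solutions and their energy}

The initial datum $U_0=(u_0,\phi)$ always belongs to $L^2(\Omega,\mathcal F_0,P;H)$. Solutions are understood in the variational sense, as in \cite{FSTT,Par79}. Thus $U$ is adapted, almost surely $U\in C([0,T];H)\cap L^2(0,T;V)$ and $u\in L^4(D\times(0,T))$ for every $T>0$, and
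\[
dU+\big(AU+(u^3-\beta u,0)\big)\,dt=(0,\alpha u)\,dW_t,\qquad U(0)=U_0,
\]
where $A:V\to V^*$ is the operator of the form $\int_D\nabla u\cdot\nabla v\,dx+\lambda\int_{\pa D}uv\,dS$. Our arguments apply to any such process.

We use the standard It\^o formula for the square of the norm, in the version of \cite[Theorem 2.1]{GS17}. Let $V_1,V_2$ be Banach spaces whose intersection is separable and embedded continuously and densely in $H$, and let $1<p_1,p_2<\infty$. Suppose that a continuous $H$-valued process satisfies $dU=(f_1+f_2)\,dt+g\,dW_t$, where $U$, $f_i$, $g$ are progressively measurable with paths in $L^{p_i}(0,T;V_i)$, $L^{p_i/(p_i-1)}(0,T;V_i^*)$, $L^2(0,T;H)$, respectively, for $i=1,2$ and all $T$. Then
\[
d\|U\|_H^2=\big(2\langle f_1+f_2,U\rangle+\|g\|_H^2\big)\,dt+2\langle g,U\rangle\,dW_t .
\]
With $V_1=V$, $p_1=2$ and $V_2=L^4(D)\times L^2(\pa D)$, $p_2=4$, this gives for \eqref{eq}
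\begin{equation}\label{energy}
\begin{aligned}
d\|U\|_H^2={}&-2\Big(\|\nabla u\|_D^2+\|u\|_{4,D}^4+\big(\lambda-\tfrac{\alpha^2}{2}\big)\|u\|_{\pa D}^2-\beta\|u\|_D^2\Big)dt\\
&+2\alpha\|u\|_{\pa D}^2\,dW_t .
\end{aligned}
\end{equation}

\subsection{Constants in the Poincar\'e-Trace inequality}

The largest admissible $K$ in \eqref{PT} is, by definition,
\[
C_\theta^*=C_\theta^*(D)=\inf\big\{\|\nabla v\|_D^2+\theta\|v\|_{\pa D}^2:\ v\in H^1(D),\ \|v\|_D=1\big\}.
\]
The main theorem requires nothing about $C_\theta^*$ beyond this definition. The following lower bound from \cite[Lemma 2.1]{FSTT} serves only for the explicit conditions in Theorem \ref{explicit}.

\begin{lemma}\label{constant}
Let $R=\frac12\operatorname{diam}(D)$, $\theta>0$ and $s=\min\{\theta,\frac{d}{2R}\}$. Then $C_\theta^*\ge C_\theta:=s(\frac dR-s)$.
\end{lemma}

\begin{proof}
Let $B$ be the ball centred at $0$ with the same volume as $D$. Its radius $r$ is at most $R$ by the isodiametric inequality, and $C_\theta^*(D)\ge C_\theta^*(B)$ by the Faber-Krahn inequality for the Robin problem \cite{Dan06} (trivially so if $d=1$). For $v\in H^1(B)$, expanding the square and using the divergence theorem gives
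\[
0\le\int_B\Big|\nabla v+\frac sr\,xv\Big|^2dx\le\|\nabla v\|_B^2+s\|v\|_{\pa B}^2-s\Big(\frac dr-s\Big)\|v\|_B^2 .
\]
Since $s\le\theta$ and $r\le R$, we get $C_\theta^*(B)\ge C_\theta$.
\end{proof}

\begin{remark}
The integration by parts is that of \cite{FSTT}, where it is carried out on $D$ itself. This works if $D$ lies in a ball of radius $R$. We pass to $B$ because some domains, such as a slightly rounded equilateral triangle, do not.
\end{remark}

\section{Stabilisation by noise on the boundary}\label{sec:boundary}

For real numbers $a,b$ with $a>\max\{0,b\}$ we define
\[
Z_1=3a-b-2\sqrt{2a(a-b)},\qquad Z_2=3a-b+2\sqrt{2a(a-b)},
\]
and
\[
I(a,b)=\begin{cases}
[\max\{0,b\},Z_2) &\text{if } a>2b,\\
(Z_1,Z_2) &\text{if } a\le 2b.
\end{cases}
\]

\begin{theorem}\label{main}
Let $\theta>0$ and $K$ satisfy \eqref{PT}, for instance $K=C_\theta^*$. Put $a=K-\beta$ and $b=\theta-\lambda$, and assume that
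\[
a>\max\{0,b\}\qquad\text{and}\qquad\frac{\alpha^2}{2}\in I(a,b).
\]
Then there is a constant $\gamma>0$ such that every solution of \eqref{eq} satisfies
\begin{equation}\label{decay}
\limsup_{t\to\infty}\frac1t\log\|U(t)\|_H^2\le-2\gamma\qquad P\text{-a.s.}
\end{equation}
\end{theorem}

\begin{remark}
The case $K=C_\theta^*$ is \cite[Theorem 3.2]{FSTT}, whose two alternative hypotheses read $a>b>0$ and $a>0\ge b$. For $a>2b$, the statement in the arXiv version has the upper endpoint $Z_1$, whereas its proof and its applications have $Z_2$. We prove the result for the larger interval.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $W$ by $-W$ if necessary, we may assume $\alpha\ge0$.

\medskip
\noindent{\bf Step 1: Choice of the weight.} We claim that some $c\in\R$ satisfies
\begin{equation}\label{c}
c^2<a\qquad\text{and}\qquad\frac{\alpha^2}{2}-(\alpha-c)^2\ge b .
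\end{equation}
If $2b\le\alpha^2<a$, take $c=\alpha$. Otherwise let $\rho=\sqrt{2(a-b)}$, so that $2Z_{1,2}=(2\sqrt a\mp\rho)^2$. From $\alpha^2<2Z_2$ we get $\alpha<2\sqrt a+\rho$. We also have $\alpha>2\sqrt a-\rho$: for $a\le2b$ because $\alpha^2>2Z_1$, and for $a>2b$ because then $\alpha\ge\sqrt a$ and $\rho>\sqrt a$. Hence
\[
\frac{\alpha^2}{2}-(\alpha-\sqrt a)^2-b=\frac{\rho^2-(\alpha-2\sqrt a)^2}{2}>0,
\]
and any $c$ slightly smaller than $\sqrt a$ satisfies \eqref{c}. We now set
\begin{equation}\label{gamma}
\eps=\frac{a-c^2}{K+\theta}\in(0,1),\qquad\gamma=\eps\theta,\qquad E_t=e^{2\gamma t-2cW_t}.
\end{equation}

\medskip
\noindent{\bf Step 2: The weighted energy.} We have $dE_t=2(\gamma+c^2)E_t\,dt-2cE_t\,dW_t$. By \eqref{energy} and the product rule, in which the covariation term is $-4c\alpha E_t\|u\|_{\pa D}^2\,dt$,
\begin{equation}\label{product}
d\big(E_t\|U\|_H^2\big)=-2E_t\,q(u)\,dt+2E_t\big(\alpha\|u\|_{\pa D}^2-c\|U\|_H^2\big)\,dW_t,
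\end{equation}
where
\[
q(u)=\|\nabla u\|_D^2+\|u\|_{4,D}^4+\Big(\lambda+\frac{\alpha^2}{2}-(\alpha-c)^2-\gamma\Big)\|u\|_{\pa D}^2-(\beta+c^2+\gamma)\|u\|_D^2 .
\]
By \eqref{c} and \eqref{gamma}, the first bracket is at least $(1-\eps)\theta$ and the second equals $(1-\eps)K$. Thus \eqref{PT} yields
\[
q(u)\ge(1-\eps)\big(\|\nabla u\|_D^2+\theta\|u\|_{\pa D}^2-K\|u\|_D^2\big)\ge0 .
\]
Integrating \eqref{product}, we obtain $0\le E_t\|U(t)\|_H^2\le M_t$, where $M$ is a continuous local martingale with $M_0=\|U_0\|_H^2$. Being non-negative, $M$ is a supermartingale, and therefore $\sup_{t\ge0}M_t<\infty$ almost surely (see e.g.\ \cite[Chapters II and IV]{RY99}). Consequently
\[
\|U(t)\|_H^2\le\Big(\sup_{s\ge0}M_s\Big)\,e^{-2\gamma t+2cW_t}\qquad\text{for all }t\ge0,
\]
and \eqref{decay} follows because $W_t/t\to0$ almost surely.
\end{proof}

Taking for $K$ the constant of Lemma \ref{constant}, we recover the explicit conditions of \cite[Theorem 3.3]{FSTT}.

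\begin{theorem}\label{explicit}\hfill
\begin{itemize}
\item[(a)] If $\beta<C_\lambda$ and $\alpha^2/2<(3+2\sqrt2)(C_\lambda-\beta)$, then \eqref{decay} holds for some $\gamma>0$.
\item[(b)] If $\lambda<\frac12(d/R-1)$ and $\beta<\frac14(d/R-1)^2+\lambda$, then $C_\theta-\beta>\theta-\lambda>0$ for some $\theta$. For any such $\theta$ and $\alpha^2/2\in I(C_\theta-\beta,\theta-\lambda)$, \eqref{decay} holds for some $\gamma>0$.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), apply Theorem \ref{main} with $\theta=\lambda$ and $K=C_\lambda$; then $b=0$ and $Z_2=(3+2\sqrt2)a$. In (b), the value $\theta=\frac12(d/R-1)$ lies in $(\lambda,\frac{d}{2R})$ and satisfies $C_\theta-\theta=\theta^2>\beta-\lambda$. The last assertion is Theorem \ref{main} with $K=C_\theta$.
\end{proof}

\medskip
\noindent{\bf Discussion.}
\begin{itemize}
\item The interval $I(a,b)$ enters only through \eqref{c}. Every $c$ satisfying \eqref{c} gives the rate $\gamma=\theta(K-\beta-c^2)/(K+\theta)$, which depends neither on the initial datum nor on the sample path.
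\item With $y=\|u\|_{\pa D}^2/\|U\|_H^2$, the drift of $\log\|U\|_H^2$ computed in \cite{FSTT} contains the term $-2\alpha^2y^2$. In effect, the weight replaces this parabola by its tangent line $2c^2-4c\alpha y$. This is why the terms of degree four in the two norms disappear.
\item We apply \eqref{PT} only to the fraction $1-\eps$ of the gradient term. This turns the strict inequality $c^2<a$ into a gain both in $D$ and on $\pa D$, so the closed endpoint $\alpha^2/2=b$ needs no separate argument.
\end{itemize}

\section{Stabilisation by noise inside the domain}\label{sec:inside}

The same weight proves the companion result \cite[Theorem 4.2]{FSTT}, which concerns
\begin{equation}\label{eq2}
\begin{cases}
du+(-\Delta u+u^3-\beta u)\,dt=\alpha u\,dW_t &\text{in } D\times(0,\infty),\\
du+(\pa_\nu u+\lambda u)\,dt=0 &\text{on } \pa D\times(0,\infty).
\end{cases}
\end{equation}
Solutions are defined as in Section \ref{sec:pre}, with $(\alpha u,0)$ in place of $(0,\alpha u)$.

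\begin{theorem}
Let $\theta>0$ and $K$ satisfy \eqref{PT}, and now put $a=\lambda-\theta$ and $b=\beta-K$. If $a>\max\{0,b\}$ and $\alpha^2/2\in I(a,b)$, then there is $\gamma>0$ such that every solution of \eqref{eq2} satisfies \eqref{decay}.
\end{theorem}

\begin{proof}
Assume $\alpha\ge0$, choose $c$ satisfying \eqref{c} as in Step 1, and fix $\eta\in(\theta,\lambda-c^2)$. We first check that $C_\eta^*>K$. By Rellich's theorem the infimum $C_\eta^*$ is attained at some $\psi$, which we may replace by $|\psi|$; in particular $C_\eta^*>0$. Testing the Euler-Lagrange equation with $1$ gives $\eta\int_{\pa D}\psi\,dS=C_\eta^*\int_D\psi\,dx>0$. So $\psi$ has non-zero trace, and $K\le\|\nabla\psi\|_D^2+\theta\|\psi\|_{\pa D}^2<C_\eta^*$.

Let $\gamma=\min\{C_\eta^*-K,\lambda-c^2-\eta\}>0$ and $E_t=e^{2\gamma t-2cW_t}$. The product rule now shows that $E_t\|U\|_H^2$ has drift $-2E_t\,\widetilde q(u)$, where
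\begin{align*}
\widetilde q(u)&=\|\nabla u\|_D^2+\|u\|_{4,D}^4+(\lambda-c^2-\gamma)\|u\|_{\pa D}^2-\Big(\beta-\frac{\alpha^2}{2}+(\alpha-c)^2+\gamma\Big)\|u\|_D^2\\
&\ge\|\nabla u\|_D^2+\eta\|u\|_{\pa D}^2-C_\eta^*\|u\|_D^2\ge0 .
\end{align*}
We conclude as in Step 2.
\end{proof}

\section{Conclusion}\label{sec:concl}

The stabilisation theorem of \cite{FSTT} follows from the ordinary energy identity and one scalar integrating factor. The shift \eqref{shift} displays the mechanism: at the price of an additional growth rate $c^2$ in the domain, the noise supplies the additional damping $\alpha^2/2-(\alpha-c)^2$ on the boundary. Since $c^2$ must stay below $C_\theta^*-\beta$, this damping becomes negative for large $|\alpha|$, which accounts for the finite range of intensities. As in \cite{FSTT}, the conditions are sufficient ones, and no instability is asserted outside this range.

\end{document}
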